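\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ol}{\mathcal O}
\newcommand{\f}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\hD}{\widehat D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\proj}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tl}{\widetilde}
\newcommand{\cone}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
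\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal and non-extremal covering families of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a polarized complex manifold of dimension $n$ and let $V$ be a covering family of rational curves of $H$-degree one. We show that the class of $V$ spans an extremal ray of $\cone(X)$ as soon as $-K_X\cdot V\ge (n-2)/2$. For every integer $m$ with $2\le m\le (n-4)/2$ we construct an example, with $H$ very ample and $-K_X\cdot V=m$, in which this class is not extremal. The bound is therefore optimal in every even dimension $n\ge 8$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,H)$ be a polarized manifold, that is, a smooth complex projective variety with an ample line bundle, and call \emph{line} a rational curve of $H$-degree one. Lines cannot degenerate to reducible cycles, so a family $V$ of lines covering $X$ resembles the family of minimal curves of an elementary contraction of fiber type. This suggests the following question.

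\begin{center}
Does the class of a covering family of lines span an extremal ray of $\cone(X)$?
\end{center}

Bonavero, Casagrande and Druel \cite{BCD} asked it for all covering quasi-unsplit families. They answered it positively when $f_V\ge \dim X-3$, where $f_V$ is the dimension of the locus swept out by chains of curves of $V$ starting at a general point.

For lines there are results in terms of the anticanonical degree. Beltrametti, Sommese and Wi\'sniewski \cite{BSW} proved extremality for $-K_X\cdot V\ge(\dim X+2)/2$. Novelli and Occhetta lowered the bound to $(\dim X+1)/2$ in \cite{NO2}, and to $(\dim X-1)/2$ in \cite{NO}. We know of no better bound in the literature, and of no example showing that some bound is needed. We prove the following two theorems.

\begin{theoremA}
Let $(X,H)$ be a polarized manifold and $V$ a dominating family of lines. If
$$-K_X\cdot V\ \ge\ \frac{\dim X-2}{2},$$
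or if $-K_X\cdot V+f_V\ge\dim X-2$, then $[V]$ spans an extremal ray of $\cone(X)$.
\end{theoremA}

\begin{theoremB}
Let $m,n$ be integers with $2\le m\le (n-4)/2$. There exist a projective manifold $X$ of dimension $n$, a very ample line bundle $H$ and a covering family of lines $V$ such that $-K_X\cdot V=m$ and $[V]$ does not span an extremal ray of $\cone(X)$.
\end{theoremB}

In even dimension the two statements determine exactly which anticanonical degrees force extremality. In odd dimension $n\ge7$ there is one degree, $(n-3)/2$, which we have not been able to decide.

As in \cite{NO}, the proof of Theorem A compares the rays on which the adjoint divisor $K_X+mH$ is negative, for $m=-K_X\cdot V$, with the indeterminacy locus of the fibration defined by $V$. We only consider rays in the smallest face containing $[V]$. The main new point is that the lines of such a ray bound the singularities of the linear system of the fibration, which can then serve as a boundary in the Cone Theorem (Section \ref{long}). The birational rays are removed in Section \ref{down}, by elementary transformations and by a contraction modeled on the second reduction of adjunction theory \cite{BS,Fuj2}. The examples of Theorem B, built in Section \ref{example}, are fibered over non-projective manifolds. Their general fiber is $\proj^{m-1}$, and some special fibers are linear sections of a Grassmannian.

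\section{Background material}

We work over $\C$. Curves are irreducible and complete. An \emph{extremal ray} is any one-dimensional face of $\cone(X)$. If a ray $\vt$ has a contraction, $\Exc(\vt)$ denotes the union of the contracted curves. For a closed subset $T\subset X$ we write $\cone(T,X)$ for the closed subcone generated by the curves in $T$. Linear spans are denoted by $\langle\dots\rangle$ and convex cones by $\langle\dots\rangle_c$.

For a prime divisor $E$ on a projective manifold we have
\begin{equation}\label{split}
\cone(X)=\cone(E,X)+\cone(X)_{E\ge0}.
\end{equation}
For a semiample divisor $L$, the face $\cone(X)\cap L^\perp$ is the closed cone generated by the curves on which $L$ is trivial.

A \emph{family of lines} $W$ is an irreducible component of $\mathrm{RatCurves}^n(X)$ of $H$-degree one; it is proper. We write $\loc(W)$, $\loc(W_x)$ and $\loc(W)_T$ for the union of all its members, of those through $x$, and of those meeting $T$.

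\begin{proposition}[{\cite{Io,Wi}, \cite[IV.2.6]{Kob}, \cite[Lemma 1.10]{NO}}]\label{iw}
Let $X$ be a polarized manifold of dimension $n$ and $W$ a family of lines.
\begin{enumerate}
\item For $x\in\loc(W)$ we have
$$\dim\loc(W)+\dim\loc(W_x)\ge n-K_X\cdot W-1.$$
\item Modulo $[W]$, the class of a curve in $\loc(W)_T$ is zero or a positive multiple of the class of a curve in $T$.
\item If $\vt$ is a $K_X$-negative extremal ray of length $\ell(\vt)$ and $P$ is a component of a non-trivial fiber of its contraction, then $\dim\Exc(\vt)+\dim P\ge n+\ell(\vt)-1$.
\end{enumerate}
\end{proposition}

We need three structure results.

\begin{theorem}\label{structure}
Let $(X,H)$ be a polarized manifold of dimension $n$.
\begin{enumerate}
\item {\rm(\cite[Lemma 2.12]{Fuj1}; see also \cite{HN})} Let $\f$ be a projective equidimensional morphism from an open subset of $X$ onto a normal variety. If its general fiber, polarized by $H$, is $(\proj^r,\Ol(1))$, then the base is smooth and $\f$ is the projective bundle $\proj(\f_*H)$.
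\item {\rm(\cite[Theorem 4.1]{AW})} Let $\vt$ be a birational extremal ray on which $K_X+rH$ is trivial. If all its non-trivial fibers have dimension $r$, then its contraction is the blow-up of a manifold along a smooth center.
\item {\rm(\cite{ABW}, extending \cite{Ka})} Let $n\ge4$ and let $\vt$ be a small extremal ray on which $K_X+(n-3)H$ is trivial. Then every component of $\Exc(\vt)$ is a $\proj^{n-2}$ with normal bundle $\Ol(-1)^{\oplus2}$.
\end{enumerate}
\end{theorem}

We also need Mori theory for pairs with arbitrary singularities, due to Ambro \cite{Am} and Fujino, together with the optimal bend-and-break bound of \cite{JLR}.

\begin{theorem}\label{pairs}
Let $X$ be a normal $\Q$-factorial variety, $\Delta$ an effective $\Q$-divisor, and $\Nlc(\Delta)$ the non log canonical locus of $(X,\Delta)$. In {\rm(1)} and {\rm(2)} let $X$ be projective.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{Fn})} A $(K_X+\Delta)$-negative extremal ray which is not contained in $\cone(\Nlc(\Delta),X)$ has a contraction.
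\item {\rm(\cite[Theorem 13.1]{Fn})} Let $L$ be a nef line bundle, trivial on a neighborhood of $\Nlc(\Delta)$. If $aL-K_X-\Delta$ is ample for some $a>0$, then $L$ is semiample.
\item {\rm(\cite[Theorem 2.1]{FJLR})} Let $\f$ be a projective morphism on $X$ such that $-(K_X+\Delta)$ is $\f$-ample. Let $P\not\subset\Nlc(\Delta)$ be a positive dimensional component of a fiber. Then $P$ is covered by rational curves $C$ with
$$-(K_X+\Delta)\cdot C\le\dim P+1.$$
\end{enumerate}
\end{theorem}

If the pair is klt and $\f$ is birational, the inequality in (3) can be taken strict. To see this, add to $\Delta$ a small multiple of an effective $\f$-antiample divisor.

\section{Rationally connected fibrations}\label{fibrations}

In this section $X$ is a normal $\Q$-factorial projective variety of dimension $n$, and $V$ is a complete irreducible family of irreducible rational curves covering $X$. Two points are \emph{equivalent} if a chain of curves of $V$ joins them, and a subset is \emph{saturated} if it is a union of equivalence classes. For instance, a prime divisor $E$ with $E\cdot V=0$ is saturated. A curve is \emph{vertical} if its class is proportional to $[V]$.

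Let $f=f_V$ be the dimension of a general equivalence class and put $d=n-f$. Let $Y$ be the normalization of the closure, in the Chow variety, of the family of general classes; thus $\dim Y=d$. We denote by $F_y$ the support of the cycle $y\in Y$, by $q\colon X\dashrightarrow Y$ the natural map and by $B$ its indeterminacy locus. For a closed subset $T$, let $\F(T)$ be the union of the $F_y$ which meet $T$. Finally, let $\hD$ be the strict transform by $q$ of a general very ample divisor on $Y$.

\begin{lemma}[{\cite[Proposition 1 and its proof]{BCD}}]\label{bcd}
\
\begin{enumerate}
\item The set $B$ is saturated and $\dim B\le n-2$. The map $q$ is proper and equidimensional from $X\setminus B$ onto an open set $Y^0\subset Y$.
\item Each $F_y$ lies in an equivalence class. We have $\dim\F(x)\ge f$ for all $x$, and $\dim \F(x)\ge f+1$ for $x\in B$.
\item The divisor $\hD$ moves in a linear system with base locus $B$. We have $\hD\cdot V=0$, and $\hD\cdot C>0$ for every non-vertical curve $C\not\subset B$.
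\end{enumerate}
\end{lemma}

Let $\mathcal R\subset X\times X$ be the closed set of pairs of points lying on a common $F_y$.

\begin{lemma}\label{congr}
For a curve $\gamma\subset\mathcal R$, the classes of $\pr_{1*}\gamma$ and $\pr_{2*}\gamma$ agree modulo $[V]$. In particular, modulo $[V]$, the class of a curve in $\F(T)$ is zero or a positive multiple of the class of a curve in $T$.
\end{lemma}

\begin{proof}
This is the usual argument of \cite[IV.3.13.3]{Kob}. Over a finite cover $\Gamma$ of $\gamma$, the chains joining the two coordinates can be chosen in a family. The two maps $\Gamma\to X$ are then connected through a sequence of ruled surfaces over $\Gamma$, each with two sections, whose fibers map to curves of $V$. On a ruled surface two sections differ numerically by a multiple of the fiber.
\end{proof}

\begin{definition}
Let $T\subset X$ be an irreducible subvariety. Using Lemma (\ref{bcd}), we choose a component $\G_T$ of $\mathcal R\cap(T\times X)$ which maps onto $T$ with fibers of dimension at least $f$, and at least $f+1$ if $T\subset B$. We set $X_T=\pr_2(\G_T)$. Thus $X_T\subset\F(T)$ and $T\subset\F(X_T)$.
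\end{definition}

The next statement is a variant of \cite[Lemma 2.4]{NO}.

\begin{lemma}\label{dim}
If $T$ contains no vertical curve, then $\pr_2$ is finite on $\mathcal R\cap(T\times X)$ and $\dim X_T\ge\dim T+f$. If moreover $T\subset B$, then $\dim X_T\ge\dim T+f+1$ and $\dim T\le d-3$.
\end{lemma}

\begin{proof}
The fiber of $\pr_2$ over $x$ is $T\cap\F(x)$, which is finite because all curves in $\F(x)$ are vertical. For the last inequality note that $X_T\subset B$.
\end{proof}

\begin{definition}
A positive dimensional irreducible subvariety $T$ is \emph{negative} if $\hD\cdot C<0$ for all curves $C\subset T$. Such a $T$ lies in $B$ and contains no vertical curve.
\end{definition}

\section{Long extremal rays}\label{long}

We now begin the study of a hypothetical counterexample to Theorem A.

\begin{setup}\label{setup}
Let $(X,H)$ be a polarized manifold of dimension $n$ and $V$ a dominating family of lines. Put $m=-K_X\cdot V$ and keep the notation of Section \ref{fibrations}. We assume that
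\begin{equation}\label{range}
d\le m+2,\qquad\text{or}\qquad d=m+3\ \text{ and }\ f=m-1,
\end{equation}
and that $[V]$ does not span an extremal ray.
\end{setup}

Since $V$ is dominating, $m\ge2$. Let $\Phi$ be the smallest face of $\cone(X)$ containing $[V]$. It has dimension at least two and $[V]$ lies in its relative interior. Hence
\begin{equation}\label{interior}
\text{a divisor trivial on $V$ and non-negative on $\Phi$ is trivial on $\Phi$.}
\end{equation}
Put $A=K_X+mH$, so that $A\cdot V=0$. We call \emph{long} an extremal ray $\vt\subset\Phi$ with $A\cdot\vt<0$. There are finitely many long rays, and they have length at least $m+1$.

\begin{lemma}\label{rays}
Let $\vt$ be a long ray and $\f$ its contraction.
\begin{enumerate}
\item If $P$ is an irreducible subvariety of a fiber, then $\cone(X_P,X)\subset\langle\vt,[V]\rangle_c$, $X_P\ne X$ and $\dim P\le d-1$. The contraction of any other long ray is finite on $X_P$.
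\item We have $\hD\cdot\vt>0$. Negative curves exist, and $\f$ is finite on $X_T$ for every negative $T$.
\item If $\f$ is of fiber type, its general fiber has dimension at most $d-2$. In every case $\Exc(\vt)$ is covered by lines $l_\vt$ with class in $\vt$, and $A\cdot l_\vt\in\{-1,-2\}$.
\item Suppose that $\f$ is divisorial and that its exceptional divisor $E$ meets $X_T$, with $T$ negative. Then $\dim T=1$, $A\cdot l_\vt=-1$ and $\f(E\cap X_T)=\f(E)$.
\item Suppose that $X=\F(\f^{-1}(\f(X_T)))$, where $\dim T>0$ and the curves of $T$ are numerically proportional. Then $\rho_X\le3$ and $\Phi=\langle\vt,\tau\rangle_c$ with $\hD\cdot\tau<0$. In particular $\vt$ is the only long ray.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma (\ref{congr}) a curve in $X_P$ has class $z+\mu[V]$ with $z\in\vt$, and applying $\f_*$ gives $\mu\ge0$. As $[V]$ is not extremal, $X_P\neq X$, so $\dim P\le d-1$ by Lemma (\ref{dim}). The only extremal ray of $\cone(X)$ in $\langle\vt,[V]\rangle_c$ is $\vt$.

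(2) If $\hD\cdot\vt\le0$, then $\Exc(\vt)\subset B$. The non-trivial fibers would have dimension at least $m+2$ by Proposition (\ref{iw}), and at most $d-3\le m$ by Lemma (\ref{dim}). So $\hD\cdot\vt>0$, and $\hD$ is not nef by \eqref{interior}. Finally, $\hD$ is non-positive on the curves of $X_T$.

(3) By (2) and Lemma (\ref{dim}) we have $\dim\f(X)\ge f+2$, which is the first claim. Apply Theorem (\ref{pairs})(3) to a general fiber if $\f$ is of fiber type, and in its strict form otherwise. In both cases $\Exc(\vt)$ is dominated by rational curves in $\vt$ of anticanonical degree at most $m+2$. They are lines, because a curve in $\vt$ of $H$-degree at least two has anticanonical degree at least $2m+1>m+2$.

(4) Equality must hold throughout in
$$\dim T+f\le\dim(E\cap X_T)\le\dim\f(E)\le n-1-\ell(\vt)\le f+1.$$

(5) Fix a curve $C\subset T$. By Lemma (\ref{congr}), every curve of $X$ is congruent modulo $\langle\vt,[V]\rangle$ to a non-negative multiple of $C$. So the plane $\langle\vt,[V]\rangle$ is either $N_1(X)$ or the hyperplane orthogonal to a nef divisor. In both cases it contains $\Phi$. The second ray $\tau$ of $\Phi$ is negative on $\hD$, since $\hD\cdot\vt>0=\hD\cdot V$.
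\end{proof}

Scrolls need a separate argument.

\begin{lemma}\label{scroll}
Let $\vt$ be a long ray of fiber type, with general fiber of dimension $r=\ell(\vt)-1$. Let $T$ be a negative subvariety with $\dim T+r+1\ge d$. Then $\f(X_T)=\f(X)$, and there is a semiample divisor $L$, trivial on $V$ and on $\vt$, which is positive on every curve of $T$.
\end{lemma}

\begin{proof}
The map $\nu=\f\circ\pr_2\colon\G_T\to\f(X)$ is finite, and it is surjective by Lemma (\ref{dim}). The variety $\f(X)$ is $\Q$-factorial. As $\Lambda$ varies among the hyperplane sections of $T$, the divisors $\nu_*\pr_1^*\Lambda$ are linearly equivalent and have no common point. Such a divisor is trivial on a curve $\gamma$ exactly when $\pr_1(\nu^{-1}(\gamma))$ is finite. Let $L$ be its pull-back to $X$. It suffices to prove that $L\cdot V=0$, for then the positivity on $T$ follows from Lemma (\ref{congr}).

By the Kobayashi--Ochiai theorem the general fiber of $\f$ is $(\proj^r,\Ol(1))$. The union of the fibers of dimension greater than $r$ contains no divisor, because a divisor trivial on $\vt$ is a pull-back. A general curve $v$ of $V$ is free, so it avoids this union \cite[II.3.7]{Kob}.

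By Theorem (\ref{structure})(1), the pull-back of $\f$ to the normalization of $v$ is a projective bundle over $\proj^1$ with ample tautological bundle $H$. The curve $v$ gives a section of degree one, which is therefore minimal. The cone of curves of this bundle is spanned by the section and by a line in a fiber, so $\hD$ is nef on $\f^{-1}(\f(v))$. Since $T$ is negative, Lemma (\ref{congr}) shows that $\pr_1$ contracts every curve of $\nu^{-1}(\f(v))$. Hence $L\cdot v=0$.
\end{proof}

The following proposition is the central step.

\begin{proposition}\label{key}
Let $\vt$ be a long ray with $A\cdot l_\vt=-1$, either of fiber type or divisorial with exceptional divisor $E$. Put $\lambda=\hD\cdot l_\vt$. Let $\tau\subset\Phi$ be an extremal ray with $\hD\cdot\tau<0$ and, in the divisorial case, $E\cdot\tau>0$. Then
$$(\lambda A+\hD)\cdot\tau>0.$$
\end{proposition}

\begin{proof}
Let $\f$ be the contraction of $\vt$ and $W$ a family of lines in $\vt$ covering $\Exc(\vt)$. Let $\mathfrak b$ be the base ideal of the linear system of $\hD$.

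Suppose that a line of $W$ through $x$ is not contained in $B$. Then some member of the system does not contain this line, and so has multiplicity at most $\lambda$ at $x$. On a manifold, an effective $\Q$-divisor of multiplicity at most one defines a canonical pair \cite[\S3]{Kop}. As $\mathfrak b$ does not vanish along a divisor, the multiplier ideal $\J(\mathfrak b^{1/\lambda})$ is trivial at $x$.

This ideal does not change when the exponent is slightly increased. Averaging general members of the system \cite[9.2.26]{La}, we get an effective $\Q$-divisor
$$\Delta\equiv\frac{1+\varepsilon}{\lambda}\,\hD,\qquad\varepsilon>0,$$
such that $\loc(W_x)\subset B$ for all $x\in\Nlc(\Delta)\cap\Exc(\vt)$.

\medskip
\textbf{Claim.} The ray $\tau$ is not contained in $\cone(\Nlc(\Delta),X)$.
\medskip

In the divisorial case $\dim\loc(W_x)\ge m+1>d-3$ for all $x\in E$. By Lemma (\ref{dim}) the set $\Nlc(\Delta)$ is disjoint from $E$, and the claim follows from $E\cdot\tau>0$.

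In the fiber type case it is enough to show that $\Nlc(\Delta)$ contains no negative curve. Let $C$ be such a curve. Then $\loc(W)_C\subset B$, and this locus has a component $T$ of dimension at least $m+1$. By Lemma (\ref{dim}), $T$ is not contained in a fiber, so it maps onto $\f(C)$. Being a union of lines of $W$ which meet $C$, it contains $C$. It also contains an $m$-dimensional subvariety $P$ of a fiber.

The part of $\G_T$ over $P$ has dimension at least $m+f+1\ge n-2$. It maps finitely to the irreducible variety $X_T\subset B$, hence onto it. So $X_T\subset\F(P)$, while $T\subset\F(X_T)$. Since $\hD$ is nef on $P$, Lemma (\ref{congr}) shows that it is nef on $X_T$ and then on $T$. This contradicts $C\subset T$ and proves the claim.

\medskip
Assume now that $(\lambda A+\hD)\cdot\tau\le0$. Then $(K_X+\Delta+mH)\cdot\tau<0$. By parts (1) and (3) of Theorem (\ref{pairs}), $\tau$ has a contraction, and a component $Q$ of a non-trivial fiber has dimension at least $m\geq 2$. Note that $Q$ is negative.

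In the divisorial case $E$ meets $X_Q$. Indeed $X_Q$ contains vertical curves, which settles the case $E\cdot V>0$. It also contains curves congruent modulo $[V]$ to a non-zero class of $\tau$, which settles the case $E\cdot V=0$. This contradicts Lemma (\ref{rays})(4).

In the fiber type case let $r\ge m$ be the dimension of the general fiber. As $\f$ is finite on $X_Q$, we have $\dim Q+r+1\le d\le m+3$. This forces $\dim Q=r=m=2$ and $d=5$. Lemma (\ref{scroll}) then gives a nef divisor trivial on $V$ and positive on $\tau$, against \eqref{interior}.
\end{proof}

\begin{corollary}\label{vertical}
Every long ray is birational, and the exceptional divisor $E$ of a divisorial long ray satisfies $E\cdot V=0$.
\end{corollary}

\begin{proof}
Let $\vt$ be a long ray for which the statement fails, and let $C$ be a negative curve.

\smallskip
\emph{Case (a): $\vt$ is divisorial and $E\cdot V>0$.} Then $E$ meets $X_C$ and $\F(E)=X$. By parts (4) and (5) of Lemma (\ref{rays}), $A\cdot l_\vt=-1$ and $\Phi=\langle\vt,\tau\rangle_c$ with $\hD\cdot\tau<0$. Also $E\cdot\tau>0$, because $E\cdot\vt<0<E\cdot V$. The divisor $\lambda A+\hD$ vanishes on $\vt$ and on $V$, hence on $\tau$. This contradicts Proposition (\ref{key}).

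\smallskip
\emph{Case (b): $\vt$ is of fiber type and $A\cdot l_\vt=-2$.} The general fiber has dimension $m+1=d-2$, so Lemma (\ref{scroll}) applies to every negative curve. In particular no negative curve has class in $\langle\vt,[V]\rangle$. Let $L$ be the divisor attached to $C$. Since $\rho_X\le3$ by Lemma (\ref{rays})(5), we have $L^\perp=\langle\vt,[V]\rangle$. As $L$ is semiample, $\hD$ is non-negative on $\cone(X)\cap L^\perp\supset\Phi$, against \eqref{interior}.

\smallskip
\emph{Case (c): $\vt$ is of fiber type and $A\cdot l_\vt=-1$.} Suppose that there is a birational long ray, and let $P$ be a component of one of its non-trivial fibers. Then
$$\dim X_P\ge m+1+f\ge f+3\ge\dim\f(X).$$
So $\f(X_P)=\f(X)$ by Lemma (\ref{rays})(1), and this contradicts Lemma (\ref{rays})(5).

Thus all long rays are as in Case (c), and we may choose $\vt$ with $\lambda=\hD\cdot l_\vt$ minimal. The divisor $\lambda A+\hD$ is non-negative on the long rays, and on the other rays of $\Phi$ on which $\hD$ is non-negative. It is positive on the remaining rays of $\Phi$ by Proposition (\ref{key}). Such rays exist, by \eqref{interior} applied to $\hD$. This contradicts \eqref{interior} applied to $\lambda A+\hD$.
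\end{proof}

\section{Blowing-down}\label{down}

From now on we take $(X,H,V)$ as in Setup (\ref{setup}) with $\rho_X$ \emph{as small as possible}. We use the following special case of \cite[Lemma 3.1]{NO}.

\begin{lemma}\label{NOblow}
Let $(X_1,H_1)$ be a polarized manifold with a dominating family of lines $V_1$. Let $X_1\to X_2$ be an elementary contraction which is the blow-up of a manifold along a smooth center of dimension at most $f_{V_1}$. Assume that the exceptional divisor is trivial on $V_1$ and that $H_1$ restricts to $\Ol(1)$ on the non-trivial fibers. Then the induced family $V_2$ is a family of lines, for some polarization of $X_2$, with the same anticanonical degree. If $[V_2]$ spans an extremal ray, so does $[V_1]$.
\end{lemma}

Here the general equivalence classes of $V_1$ and $V_2$ coincide, so condition \eqref{range} passes from $X_1$ to $X_2$.

\begin{lemma}\label{minusone}
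Every long ray $\vt$ has $A\cdot l_\vt=-1$.
\end{lemma}

\begin{proof}
Otherwise $\vt$ is birational of length $m+2$. Then it is divisorial, and its non-trivial fibers have dimension $m+2=d-1$. By Theorem (\ref{structure})(2) its contraction is a smooth blow-up with center of dimension $f$. Lemma (\ref{NOblow}) now contradicts the minimality of $\rho_X$.
\end{proof}

Let $\eta$ be a small long ray. By Proposition (\ref{iw}) and Lemma (\ref{rays})(1), $\dim\Exc(\eta)=n-2$ and every component $P$ of a non-trivial fiber has dimension $m+2=d-1$. So \eqref{range} gives $f=m-1$ and $n=2m+2$.

In this situation a general $F_y$ is $(\proj^{m-1},\Ol(1))$ by the Kobayashi--Ochiai theorem. Hence every $F_y$ has degree one and is irreducible. Moreover $q\colon X\setminus B\to Y^0$ is a projective bundle over a manifold, by Theorem (\ref{structure})(1).

\begin{lemma}\label{small}
For $\eta$ and $P$ as above, $D=X_P$ is a prime divisor containing $P$, and $D\cdot V=D\cdot\eta=0$.
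\end{lemma}

\begin{proof}
By Lemmas (\ref{dim}) and (\ref{rays})(1), $D$ is a divisor. A general equivalence class misses $P$, hence it misses $D$. So $D\cdot V=0$ and $P\subset\F(D)=D$. If $D\cdot\eta>0$, then $D$ is nef by Lemma (\ref{rays})(1), against \eqref{interior}. Assume then that $D\cdot\eta<0$. In this case $\Exc(\eta)\subset D$, and $D$ does not depend on $P$.

\smallskip
\emph{Step 1: the structure of $D$.} The image of $\Exc(\eta)$ has dimension $m-2$. Cut $X$ with the pull-backs of $m-2$ general very ample divisors from the target. We get a manifold of dimension $m+4$ with a small contraction on whose fibers $K+(m+1)H$ is trivial. Applying Theorem (\ref{structure})(3) to a contracted ray, we may choose $P$ so that
$$P\simeq\proj^{m+2},\qquad N_{P/X}\simeq\Ol(-1)^{\oplus2}\oplus\Ol^{\oplus (m-2)}.$$

Write $D\setminus B=q^{-1}(D_Y)$. By Lemma (\ref{dim}) we have $P\not\subset B$, so $P\setminus B$ dominates $D_Y$, and $D$ is smooth at a general point of $P$. The differential of the equation of $D$ is therefore a non-zero map $N_{P/X}\to\Ol_P(D)$. Its target is negative, so $\Ol_P(D)=\Ol(-1)$ and the map is surjective. Thus $D$ is smooth along $P$, and $N_{P/D}\simeq\Ol(-1)\oplus\Ol^{\oplus (m-2)}$.

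Suppose that $x\in P\cap B$. Since the $F_y$ are irreducible, every component of $\F(x)$ passes through $x$. One of them has dimension at least $f+1$. It lies in $D$, which is smooth at $x$, so it meets $P$ in a curve. This is impossible, as such a curve would be vertical. Hence $P$, and with it $D\subset\F(P)$, is disjoint from $B$.

It follows that $D_Y=q(P)$ is smooth and projective. The finite map $P\to D_Y$ pulls $\Ol(-D_Y)$ back to $\Ol(1)$, so it has degree one and is an isomorphism. The section $P$ has $H|_P=\Ol(1)$, and from its normal bundle in $D$ we obtain
$$q_*H|_{D_Y}\simeq\Ol(2)\oplus\Ol(1)^{\oplus (m-1)},\qquad N_{D_Y/Y^0}\simeq\Ol(-1).$$

\smallskip
\emph{Step 2: an elementary transformation.} Put $L=-D|_D=q^*\Ol(1)$. The subbundle $\proj(\Ol(1)^{\oplus (m-1)})\subset D$ is a divisor of class $H-2L$. Let $\beta\colon\tl X\to X$ be its blow-up and $\tl D\simeq D$ the strict transform of $D$. Then $\tl D|_{\tl D}=L-H$, so $\tl H=\beta^*H+\tl D$ restricts to $L$ on $\tl D$.

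The nef divisor $\beta^*H$ vanishes only on the ray of $\beta$, where $\tl D$ is positive. By \eqref{split}, $\tl H$ is nef and vanishes only on the ray of the lines in the fibers of $\tl D\to D_Y$. This ray is $K_{\tl X}$-negative, and its contraction $\beta_1\colon\tl X\to X_1$ completes the elementary transformation of the projective bundle $q$. So $X_1$ is a projective manifold with $\rho_{X_1}=\rho_X$, and $\tl H=\beta_1^*H_1$ with $H_1$ ample. Over $Y^0$ the pair $(X_1,H_1)$ is the projectivization of
$$\mathcal E_1=\ker\big(q_*H\to\Ol_{D_Y}(1)^{\oplus (m-1)}\big)\otimes\Ol(D_Y).$$

The restriction of $\mathcal E_1$ to $D_Y$ is an extension of $\Ol(1)$ by $\Ol(1)^{\oplus (m-1)}$, hence it is $\Ol(1)^{\oplus m}$. The preimage of $D_Y$ is thus $D_1\simeq\proj^{m+2}\times\proj^{m-1}$, with normal bundle $\Ol(-1,0)$ and $H_1|_{D_1}=\Ol(1,1)$. By \eqref{split} again, $H_1+D_1$ supports an elementary contraction, which is a smooth blow-down of $D_1$ to $\proj^{m-1}$.

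By Lemma (\ref{NOblow}) and the minimality of $\rho_X$, the lines in the fibers of $\proj(\mathcal E_1)$ span an extremal ray of $\cone(X_1)$. Let $L_1$ be a supporting divisor. Over $Y^0$ it is the pull-back of a line bundle which is ample on $D_Y$. Hence $\beta_1^*L_1$ descends to a nef divisor on $X$, trivial on $V$ and positive on $\eta$. This contradicts \eqref{interior}.
\end{proof}

\begin{lemma}\label{pencil}
There is at most one small long ray $\eta$. If it exists, there is a fibration $g\colon X\to\overline S$ onto a smooth curve with the following properties:
\begin{enumerate}
\item $\Phi$ lies in the closed cone generated by the curves in the fibers of $g$;
\item $g(\Exc(\eta))$ is finite, and the curves over it have class in $\langle\eta,[V]\rangle_c$;
\item the class $z=g^*(\mathrm{point})\cdot H^{n-2}$ lies in $\langle\eta,[V]\rangle_c$, and $A\cdot z<0$.
\end{enumerate}
\end{lemma}

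\begin{proof}
Let $D=X_P$ be as in Lemma (\ref{small}). Then $D|_D\equiv0$, so $D$ is nef. Also $-K_X|_D$ is ample, because $-K_X-H$ is nef on $D$. By Fujita's vanishing theorem there is a $j>1$ such that, for all $t$, the restriction to $D$ of $L_t=-jK_X-H+tD$ is globally generated and has no $H^1$.

Then $h^1(X,L_t)$ is non-increasing in $t$, so it is eventually constant. Hence $H^0(X,L_t)\to H^0(D,L_t)$ is onto for $t\gg0$, and a general $\Delta_0\in|L_t|$ is smooth near $D$. Theorem (\ref{pairs})(2), with $\Delta=\Delta_0/j$ and $a=t/j$, shows that $D$ is semiample. Since $D|_D\equiv0$, it defines a fibration $g$ onto a curve. Property (1) follows from \eqref{interior}.

Now let $P'$ be any component of a non-trivial fiber of any small long ray $\eta'$. The divisor $X_{P'}$ is contracted by $g$ and is numerically trivial on itself, so it is the support of a fiber. On it $-A$ is nef and not numerically trivial. Hence $z\in\langle\eta',[V]\rangle_c$ and $A\cdot z<0$. This gives (3), and it shows that $\eta'$ is determined by $z$.

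We have also shown that the curves over $g(\Exc(\eta))$ have class in $\langle\eta,[V]\rangle_c$. If $g(\Exc(\eta))$ were all of $\overline S$, then $[V]$ would be extremal by (1). This proves (2).
\end{proof}

Let $\vt_1,\dots,\vt_k$ be the divisorial long rays; possibly $k=0$. Let $E_i$ be their exceptional divisors and $l_i$ their lines. Put
$$c_i=-E_i\cdot l_i,\qquad M=H+A=K_X+(m+1)H.$$
By Lemma (\ref{minusone}), $M$ vanishes on the long rays. It is positive on all other extremal rays of $\Phi$. So $M$ is non-negative on $\Phi$, and $\Phi\cap M^\perp$ is the cone spanned by the long rays.

\begin{lemma}\label{reduction}
\
\begin{enumerate}
\item Each $E_i$ is disjoint from the exceptional loci of the other long rays.
\item The rays $\vt_i$ span a face. Its contraction $\sigma\colon X\to X'$ has a terminal $\Q$-factorial target, and $T_i=\sigma(E_i)$ has dimension at most $f+1$.
\item We have $c_i\in\{1,2\}$. If $c_i=2$, then $\dim T_i=f$ and $\cone(E_i,X)=\langle\vt_i,[V]\rangle_c$.
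\end{enumerate}
\end{lemma}

\begin{proof}
The contraction of $\vt_i$ maps $E_i$ onto a variety of dimension at most $n-m-2\le f+1$. If a non-trivial fiber of another long ray met $E_i$, the intersection would contain a subvariety $Q$ of dimension at least $m\geq 2$. Since $E_i$ is saturated it would contain $X_Q$, of dimension at least $f+2$. This contradicts the last assertion of Lemma (\ref{rays})(1), and proves (1).

By (1) and Lemma (\ref{pencil}) the long rays are linearly independent. So the $\vt_i$ span a face of $\Phi\cap M^\perp$, hence of $\cone(X)$. A curve in this face lies in exactly one $E_i$, and then its class is in $\vt_i$. Thus $\sigma$ coincides near $E_i$ with the contraction of $\vt_i$, and (2) follows.

For (3), apply Theorem (\ref{pairs})(3) to the pair $(X,E_i)$ and to a component $P$ of a general non-trivial fiber. We get $m+1+c_i\le\dim P+1\le d\le m+3$. If $c_i=2$, then $\dim P=d-1$, so $\dim T_i=f$ and $E_i=X_P$.
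\end{proof}

Let $A'=\sigma_*A$ and $M'=\sigma_*M$. Then
\begin{equation}\label{adjoint}
\sigma^*M'=M,\qquad \sigma^*A'=A-\sum_i\frac{1}{c_i}E_i,\qquad -K_{X'}=mM'-(m+1)A'.
\end{equation}
The divisors $M'$ and $2A'$ are Cartier, and $A'$ is Cartier away from the $T_i$ with $c_i=2$.

The images of the curves of $V$ form a family $V'$ to which Section \ref{fibrations} applies, with the same $f$ and $d$. We denote by $B'$ and $\hD'$ the associated objects on $X'$. The $T_i$ are saturated. Since $\sigma_*\cone(X)=\cone(X')$ and $\vt_i\subset\Phi$, the smallest face of $\cone(X')$ containing $[V']$ is $\Phi'=\sigma_*\Phi$, and its preimage in $\cone(X)$ is $\Phi$.

\section{Main theorem}

We keep the notation of Section \ref{down}. If there is no small long ray, let $S$ be a point. If the small ray $\eta$ exists, then $g$ factors through $X'$, and we put $S=\overline S\setminus g(\Exc(\eta))$. Let $X'_S$ be the part of $X'$ over $S$ and let
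$$\K=\cone(X'_S/S)\subset\cone(X').$$
This inclusion makes sense because $X'$ is $\Q$-factorial.

\begin{proposition}\label{downstairs}
The class $[V']$ spans an extremal ray of $\K$.
\end{proposition}

\begin{proof}
Suppose that the smallest face $\Psi\subset\Phi'$ of $\K$ containing $[V']$ has dimension at least two. Both $A'$ and $\hD'$ vanish on $[V']$, which is interior to $\Psi$. So $\Psi$ has an extremal ray $\tau$ such that
$$\text{(a)}\ \ A'\cdot\tau<0,\qquad\text{or}\qquad\text{(b)}\ \ A'\cdot\tau=0\ \text{ and }\ \hD'\cdot\tau\le0.$$
The divisor $M'$ is non-negative on $\Phi'$. It can vanish there only on $\sigma_*\eta$, where $A'$ is negative. By \eqref{adjoint}, $\tau$ is $K_{X'}$-negative; let $\psi$ be its contraction over $S$. Let $P$ be a component of a non-trivial fiber, chosen general if $\psi$ is of fiber type.

We have $\dim P\le d-1$. Otherwise $X'_P=X'$, and a divisor trivial on $V'$ and positive on $\tau$ would be nef, which is impossible as $\tau\subset\Phi'$. If $\psi$ is of fiber type, then $\hD'\cdot\tau>0$. In that case some fiber over $S$ contains a negative curve $C_0$, the map $\psi$ is finite on $X'_{C_0}$, and so $\dim P\le d-2$. In case (b) all curves contracted by $\psi$ lie in $B'$. Then $\psi$ is birational, and all its fibers have dimension at most $d-3\le m$.

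Let $C$ be one of the rational curves covering $P$ given by Theorem (\ref{pairs})(3), in its strict form if $\psi$ is birational. Put $\delta=-A'\cdot C\in\frac12\mathbb Z$. The bounds above give
\begin{equation}\label{length}
-K_{X'}\cdot C=m\,M'\cdot C+(m+1)\delta<
\begin{cases} m+3&\text{in case (a),}\\ m+1&\text{in case (b).}\end{cases}
\end{equation}

Suppose that $P\subset T_i$. Then $X'_P\subset T_i$, so $\dim P=1$, $\dim T_i=f+1$ and $c_i=1$. Thus $\delta$ is an integer. In case (a) we would get $m+1\le -K_{X'}\cdot C\le2$, and in case (b) we would get $m\le -K_{X'}\cdot C<2$. Both are absurd.

So we may take $C\not\subset\bigcup T_i$. Its strict transform $\tl C$ has class in $\Phi$, and $E_i\cdot\tl C\ge0$ for all $i$. If $M\cdot\tl C=0$, these inequalities would force $[\tl C]\in\eta$, which the choice of $S$ excludes. Hence $M\cdot\tl C\ge1$. Since $m\ge2$, \eqref{length} now gives $M\cdot\tl C=1$, and $\delta=\frac12$ in case (a).

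By \eqref{adjoint} the integer $A\cdot\tl C=\sum E_i\cdot\tl C/c_i-\delta$ is non-negative. As $1=H\cdot\tl C+A\cdot\tl C$, we conclude that
$$H\cdot\tl C=1,\qquad -K_X\cdot\tl C=m,\qquad \sum_i\frac{E_i\cdot\tl C}{c_i}=\delta.$$
Let $W$ be a family of lines containing $\tl C$.

\smallskip
\emph{Case (a).} There is an index $i$ with $c_i=2$ and $E_i\cdot W=1$. By Lemma (\ref{reduction})(3), $E_i$ is non-positive on the curves it contains. So it meets each $\loc(W_x)$ in a finite set, and $\dim\loc(W_x)=1$. By Proposition (\ref{iw})(1), $W$ is covering, hence $X=\loc(W)_{E_i}$.

The classes $\sigma_*[V]$ and $\sigma_*[W]$ are independent, so $\vt_i\not\subset\langle[V],[W]\rangle$. Take a divisor trivial on $V$ and $W$ and positive on $\vt_i$. It is nef on $E_i$, and hence on $X$ by Proposition (\ref{iw})(2). This contradicts \eqref{interior}.

\smallskip
\emph{Case (b).} Here $\sigma$ maps $\loc(W)$ birationally into $B'$, so $\dim\loc(W)\le n-2$. Take $x\in\tl C\setminus\bigcup E_i$. By Proposition (\ref{iw})(1), $\loc(W_x)$ has a component of dimension at least $m+1$. This component contains $x$, so $\sigma$ maps it birationally into a fiber of $\psi$. But these fibers have dimension at most $m$.
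\end{proof}

\begin{theorem}\label{main}
Let $(X,H)$ be a polarized manifold of dimension $n$ and $V$ a dominating family of lines of anticanonical degree $m$. If $n\le2m+2$, or if $m+f_V\ge n-2$, then $[V]$ spans an extremal ray of $\cone(X)$.
\end{theorem}

\begin{proof}
Proposition (\ref{iw})(1) gives $f_V\ge m-1$, so each of the two assumptions implies \eqref{range}. It is therefore enough to show that Setup (\ref{setup}) cannot occur. Take an instance with $\rho_X$ minimal. The ray of $[V']$ is $K_{X'}$-negative, so by Proposition (\ref{downstairs}) there is a divisor $L$ on $X'$ which is non-negative on $\K$ and vanishes there only on this ray.

Suppose first that the small ray $\eta$ exists, and let $z$ be as in Lemma (\ref{pencil}). The class $\sigma_*z$ lies in $\K$. It is not proportional to $[V']$, since $A'\cdot\sigma_*z=A\cdot z<0$. Hence $\sigma^*L$ is positive on $z$, and therefore on $\eta$. By Lemma (\ref{pencil}) it is nef on all the fibers of $g$, so it is non-negative on $\Phi$. This contradicts \eqref{interior}.

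Thus $\K=\cone(X')$ and $\Phi\subset\langle[V],\vt_1,\dots,\vt_k\rangle$; in particular $k\ge1$. Put $\lambda_i=\hD\cdot l_i$, and number the rays so that $\lambda_1$ is minimal. Since $E_1\cdot V=0>E_1\cdot l_1$, there is an extremal ray $\tau\subset\Phi$ with $E_1\cdot\tau>0$. For $i\ne1$ the ray $\tau$ does not lie in $\cone(E_i,X)$, on which $E_1$ vanishes. So $E_i\cdot\tau\ge0$ by \eqref{split}.

It follows that $\tau$ is spanned by a class $w=a[V]-\sum b_i[l_i]$ with all $b_i\ge0$ and $b_1>0$. Then
$$\hD\cdot w=-\sum b_i\lambda_i<0,\qquad(\lambda_1A+\hD)\cdot w=-\sum b_i(\lambda_i-\lambda_1)\le0.$$
This contradicts Proposition (\ref{key}).
\end{proof}

\begin{corollary}
On a polarized manifold of dimension at most six, every dominating family of lines spans an extremal ray.
\end{corollary}

\section{An example}\label{example}

This section proves Theorem B. We will repeatedly use the following consequence of the theorem on formal functions. Let $Q$, with ideal $\I$, be a set-theoretic fiber of a proper map $\pi$. Let $\J$ be an ideal and $L$ a line bundle. If the successive quotients of the filtration $(\J\cap\I^i)\otimes L$ have no $H^1$, then $R^1\pi_*(\J\otimes L)$ vanishes at $\pi(Q)$.

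We first produce a manifold with three prescribed curves satisfying a prescribed numerical relation. The idea of keeping the local structure while reducing the Picard group by a Lefschetz argument is in the spirit of \cite{PS}.

\begin{lemma}\label{base}
Let $d,c\ge3$ and $r\ge1$ be integers, and let
$$\Lambda=\{(x_1,x_2,x_3)\in\mathbb Z^3\mid x_1+x_2=cx_3\}.$$
For $j=1,2,3$ let $\N_j$ be a vector bundle of rank $d-1$ on $\proj^1$ with ample dual. Let $Y_j$ be its total space and $C_j$ the zero section. Assume that $(K_{Y_j}\cdot C_j)_j\in\Lambda$.

Then there are a projective $d$-dimensional manifold $Y$, containing disjoint copies of the $C_j$, and a morphism $\pi\colon Y\to\proj^N$ such that:
\begin{enumerate}
\item the $r$-th infinitesimal neighborhood $C_j^{(r)}$ is the same in $Y$ and in $Y_j$;
\item the $C_j$ are set-theoretic fibers of $\pi$, and all other fibers are finite;
\item the set of triples $(L\cdot C_j)_j$, for $L\in\pic(Y)$, is $\Lambda$.
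\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\proj^c\times\proj^c\times\proj^N$ with $N>2d+2$ large, and let $\pi$ be the last projection. Embed the $C_j$ in $\proj^c\times\proj^c$ with bidegrees $(1,2)$, $(c-1,c-2)$ and $(1,1)$. Realize $\N_j$ as a subbundle of $\Ol^{\oplus N}$, and translate by three distinct points $w_j\in\C^N$. This embeds $Y_j$ as a closed subvariety of $\pi^{-1}(\C^N)$, with $Y_j\cap\pi^{-1}(w_j)=C_j$. The triples of degrees of the line bundles of $Z$ form exactly $\Lambda$. Put $C=\bigcup C_j$ and $e=\dim Z-d$.

Choose $s$ so large that each $\I_{Y_j}(s-1,s-1,0)$ is globally generated over $\C^N$, and
$$\delta_j:=(e-1)\,\Ol(s,s,0)\cdot C_j-\deg N_{Y_j/Z}|_{C_j}>0.$$
By adjunction $(\delta_j)_j\in\Lambda$. We may increase $r$, so we assume $r\ge\max\delta_j$. Let $\Sigma$ be the subscheme supported on $C$ and defined along $C_j$ by $\I_{Y_j}+\mathfrak m_{w_j}^{r+1}\Ol_Z$. It contains $C_j^{(r)}\subset Y_j$.

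For $t\gg0$ the sheaf $\I_\Sigma(s-1,s-1,t-1)$ is globally generated. So the system $|\I_\Sigma(s,s,t)|$ embeds $Z\setminus C$. The differentials of its members generate a twist of the bundle $N^*_{Y_j/Z}|_{C_j}$, which has rank $e$ on a curve. Hence $e-1$ general members are transversal everywhere, and they meet in a manifold $Z_1\supset\Sigma$ of dimension $d+1$.

Pairs of distinct points in a fiber of $\pi$ depend on $N+4c<2(e-1)$ parameters, so $\pi$ is injective on $Z_1\setminus C$. Since $2c<e-1$, the fiber of $Z_1$ over $w_j$ is $C_j$. The conormal bundle $\mathcal M_j$ of $C_j$ in $Z_1$ is an extension
$$0\to\Ol(\delta_j)\to\mathcal M_j\to\N_j^*\to0,$$
so it is ample.

Let $L$ be a line bundle on $Z$ of degree $-\delta_j$ on $C_j$. On $Z_1$, let $\J$ be the ideal of $\bigcup C_j^{(r)}$ and $\I$ the ideal of $C$. Along $C_j$ the quotient $(\J\cap\I^i)/(\J\cap\I^{i+1})$ is $\Ol(\delta_j)\otimes S^{i-1}\mathcal M_j$ for $1\le i\le r$, and $S^i\mathcal M_j$ for $i>r$. After tensoring with $L$ none of these has $H^1$, and the first becomes $\Ol_{C_j}$.

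So, for $t\gg0$, the generators of the $\Ol_{C_j}$ lift to sections of $\J\otimes L\otimes\pi^*\Ol(t)$. Moreover the sections of this sheaf define an injective morphism on $Z_1\setminus C$. The zero locus $Y$ of a general section is therefore smooth and contains the $C_j^{(r)}$. It satisfies (1) and (2).

Finally we use the Lefschetz theorem of \cite[Part II, 1.2]{GM}: if a connected quasi-projective manifold of dimension at least four has a quasi-finite map to a projective space, then the preimage of a general hyperplane is connected and has the same $H^2$. Apply it successively to the $e$ cuts leading from $Z\setminus C$ to $Y\setminus C$. Removing $C$ does not affect $H^2$. So $H^2(Z,\Q)\simeq H^2(Y,\Q)$, and (3) follows.
\end{proof}

Next we describe the local model of the fibration. Fix $m\ge2$, let $U=\C^{m+3}$, and let $\omega_1,\omega_2$ be general skew forms on $U$. The two-dimensional subspaces isotropic for both forms are parametrized by a manifold $G$ of dimension $2m$, a linear section of the Grassmannian. Let
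$$X_0=\{(u,\Pi)\in U\times G\mid u\in\Pi\}.$$
This is a vector bundle of rank two over $G$, so it is smooth of dimension $2m+2$.

For $u\in U$ let $u^\perp$ be the common kernel of the two linear forms $\omega_i(u,\cdot)$, and let $U^\circ$ be the open set where they are independent. The $\omega_i$ are general sections of the globally generated bundle $\Omega_{\proj^{m+2}}(2)$. So they have no common zero, and they are dependent only along a curve. Let $\proj^\circ\subset\proj^{m+2}$ be the complement of this curve.

The fiber of $X_0\to U$ over $0$ is $G$, and the fiber over $u\ne0$ is the space of lines in $u^\perp/\C u$. Thus $X_0$ is a $\proj^{m-1}$-bundle over $U^\circ$. The rest of $X_0$ has dimension $\max(2m,m+2)$, that is, codimension two. The spaces $u^\perp/\C u$ form a vector bundle $\mathcal Q$ on $\proj^\circ$, of rank $m$ and determinant $\Ol(-1)$.

\begin{lemma}\label{balanced}
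There is a morphism $\proj^1\to\proj^\circ$ of degree $m$ which pulls $\mathcal Q$ back to $\Ol(-1)^{\oplus m}$.
\end{lemma}

\begin{proof}
Fix $u_0\in U^\circ$. For general $u_1$, the line joining $[u_0]$ and $[u_1]$ lies in $\proj^\circ$. The sections of $\mathcal Q$ on this line are given by the constant vectors of $u_0^\perp\cap u_1^\perp$. Since $u_0\notin u_1^\perp$, a section is determined by its value $v\in u_0^\perp/\C u_0$ at $[u_0]$. This value satisfies
$$\omega_1(u_1,v)\,\omega_2(u_1,u_0)=\omega_2(u_1,v)\,\omega_1(u_1,u_0).$$
Suppose that this equation holds for all $u_1$. As the forms $\omega_i(\cdot,u_0)$ are independent, there is a constant $\mu$ such that $v-\mu u_0$ lies in the kernel of both $\omega_i$. Hence $v\in\C u_0$.

So the equations given by $m$ general lines through $[u_0]$ have no non-zero common solution in $u_0^\perp/\C u_0$. Consider the comb whose teeth are these lines and whose handle is contracted to $[u_0]$. The pull-back of $\mathcal Q$ to it has no sections. Maps of genus zero to projective space can be smoothed. On a general smoothing, $\mathcal Q$ has rank $m$, degree $-m$ and no sections, so it is $\Ol(-1)^{\oplus m}$.
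\end{proof}

\begin{proof}[Proof of Theorem B]
It suffices to treat $n=2m+4$, since we can then take the product with a projective space.

\smallskip
\emph{Step 1: the base.} Put
$$k=2m+2,\qquad a=mk,\qquad c=a+k-2=2m(m+2),$$
$$\N_1=\Ol(-a)^{\oplus (m+3)}\oplus\Ol(-m),\qquad\N_2=\N_3=\Ol(-1)^{\oplus (m+4)}.$$
The canonical degrees of the three curves are $(m+3)a+m-2$, $m+2$ and $m+2$. The sum of the first two is $2m(m+2)^2=c(m+2)$. So Lemma (\ref{base}) applies with $d=m+5$ and $r=a$, and gives $\pi\colon Y\to\proj^N$. Choose line bundles $L$ and $h$ on $Y$ whose degrees on $(C_1,C_2,C_3)$ are
$$L:\ (-a,\,a,\,0),\qquad h:\ (1,\,-c-1,\,-1).$$

We prescribe a section $u$ of $L\otimes U$ on $C_1^{(a)}\cup C_2\cup C_3$ as follows.
\begin{itemize}
\item On $C_1^{(a)}$ line bundles are determined by their degree, so $L$ is the pull-back of $\Ol(-a)$. We take the tautological section given by the summand $\Ol(-a)\otimes U$ of $\N_1$.
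\item On $C_2$ we take the section defining the composition of a degree $k$ self-map of $\proj^1$ with the morphism of Lemma (\ref{balanced}).
\item On $C_3$ we take a constant vector of $U^\circ$.
\end{itemize}
Let $\J$ be the ideal of this subscheme. Then $R^1\pi_*(\J\otimes L)=0$ by formal functions. After twisting $L$ by $\pi^*\Ol(t)$ with $t\gg0$, the section $u$ extends to $Y$, and $\J\otimes L$ is globally generated away from the three curves. We choose a general extension.

Now blow up $C_3$. The exceptional divisor is $\proj^1\times\proj^{m+3}$, with normal bundle $\Ol(-1,-1)$. By \cite{FN} it can be blown down to $P\simeq\proj^{m+3}$. We obtain a compact complex manifold $Y'$, in which $P$ has normal bundle $\Ol(-1)^{\oplus2}$.

The map $\pi$ and the line bundles of $Y$ carry over to $Y'$. A line bundle of degree $x_3$ on $C_3$ has degree $-x_3$ on the lines of $P$. Thus $h|_P=\Ol(1)$. The section $u$ carries over as well, and it is constant on $P$ with value in $U^\circ$.

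\smallskip
\emph{Step 2: the manifold.} Define
$$X=\{(y,\Pi)\in Y'\times G\mid u(y)\in L_y\otimes\Pi\}.$$
Locally over $Y'$ this is the pull-back of $X_0\to U$ by $u$. Along $C_1$ the map $u$ is a submersion. Along $C_2$ and $P$ it takes values in $U^\circ$. Elsewhere it is general in a space of sections which generates $L\otimes U$.

By generic smoothness, $X$ is therefore smooth of dimension $(m+5)+(m-1)=2m+4$, and the part of $X$ not lying over $u^{-1}(U^\circ)$ has codimension at least two. Over $u^{-1}(U^\circ)$ it is a $\proj^{m-1}$-bundle, on whose fibers $\Ol_G(1)$ has degree one. In particular $X$ is connected.

\smallskip
\emph{Step 3: the polarization.} Let $H=\Ol_G(1)\otimes h$. We claim that $H$ is very ample relative to $X\to\proj^N$.

We use the following criterion. Suppose that a set-theoretic fiber is a submanifold $Q$ with conormal bundle $N^*$. Let $H_0$ be a line bundle which is very ample on $Q$, with $H_0\otimes N^*$ globally generated and $H^1(Q,H_0\otimes S^iN^*)=0$ for $i\ge1$. By formal functions, the sections of $H_0$ near $Q$ then embed a neighborhood of $Q$.

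The criterion applies to $h$ on $Y'$, along $C_1$ and along $P$. So $h$ is relatively very ample over $\proj^N\setminus\pi(C_2)$, and the same holds for $H$ on $X\subset Y'\times G$.

Over $C_2$ the bundle $\mathcal Q$ becomes $\Ol(-k)^{\oplus m}$, so the preimage of $C_2$ is $C_2\times\proj^{m-1}$. On it the tautological plane is an extension of $\Ol(-k,-1)$ by $\Ol(-a,0)$. Hence
$$\Ol_G(1)=\Ol(a+k,1)=\Ol(c+2,1),\qquad H=\Ol(1,1).$$
The conormal bundle is $\Ol(1,0)^{\oplus (m+4)}$, and the criterion applies again. This proves the claim. After twisting $h$ by $\pi^*\Ol(t)$ with $t\gg0$, the bundle $H$ is very ample and $X$ is projective.

\smallskip
\emph{Step 4: the family.} The lines in the general fibers of $X\to Y'$ belong to a covering family $V$ with $H\cdot V=1$ and $-K_X\cdot V=m$. Consider the three curves
\begin{align*}
\gamma_1&=C_1\times\{\mathrm{point}\}\subset C_1\times G,\\
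\gamma_2&=C_2\times\{\mathrm{point}\}\subset C_2\times\proj^{m-1},\\
\gamma_3&=\mathrm{line}\times\{\mathrm{point}\}\subset P\times\proj^{m-1}.
\end{align*}
We claim that
$$[\gamma_1]+[\gamma_2]+c\,[\gamma_3]=(c+2)\,[V].$$
By Step 2, $\pic(X)$ is generated by $\Ol_G(1)$ and by the line bundles coming from $Y$. The bundle $\Ol_G(1)$ has degree $c+2$ on both sides. A line bundle from $Y$ has degree $x_1+x_2-cx_3=0$ on the left, by Lemma (\ref{base})(3), and degree zero on the right. This proves the relation.

Since $h\cdot\gamma_1=1$ and $h\cdot V=0$, the class of $\gamma_1$ is not proportional to $[V]$. Therefore $[V]$ does not span an extremal ray.
\end{proof}

\begin{remark}
Theorems A and B leave open only the case $\dim X=2m+3$, where $m=-K_X\cdot V$. By Theorem A, a non-extremal family in this dimension would have $f_V\in\{m-1,m\}$. Its general equivalence class would then be a projective space or a quadric. We do not know whether such a family exists.
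\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240 (2003), 214--233.

\bibitem{ABW} M. Andreatta, E. Ballico and J. A. Wi\'sniewski, \emph{Two theorems on elementary contractions}, Math. Ann. 297 (1993), 191--198.

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.

\bibitem{BS} M. C. Beltrametti and A. J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem{BSW} M. C. Beltrametti, A. J. Sommese and J. A. Wi\'sniewski, \emph{Results on varieties with many lines and their applications to adjunction theory}, Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem{BCD} L. Bonavero, C. Casagrande and S. Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. 9 (2007), 45--57.

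\bibitem{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 637--644.

\bibitem{Fn} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem{FJLR} O. Fujino, E. Jovinelly, B. Lehmann and E. Riedl, \emph{A characterization of projective space via lengths of extremal rays}, arXiv:2602.22192.

\bibitem{Fuj1} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem{Fuj2} T. Fujita, \emph{On Kodaira energy and adjoint reduction of polarized manifolds}, Manuscripta Math. 76 (1992), 59--84.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{HN} A. H\"oring and C. Novelli, \emph{Mori contractions of maximal length}, Publ. Res. Inst. Math. Sci. 49 (2013), 215--228.

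\bibitem{Io} P. Ionescu, \emph{Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 457--472.

\bibitem{JLR} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Optimal bounds in Bend-and-Break}, arXiv:2509.08065.

\bibitem{Ka} Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. 284 (1989), 595--600.

\bibitem{Kob} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Kop} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{NO2} C. Novelli and G. Occhetta, \emph{Projective manifolds containing a large linear subspace with nef normal bundle}, Michigan Math. J. 60 (2011), 441--462.

\bibitem{NO} C. Novelli and G. Occhetta, \emph{Manifolds covered by lines and extremal rays}, Canad. Math. Bull. 55 (2012), 799--814. Numbering as in arXiv:0805.2069.

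\bibitem{PS} A. J. Parameswaran and D. van Straten, \emph{Algebraizations with minimal class group}, Internat. J. Math. 4 (1993), 989--996.

\bibitem{Wi} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991), 141--157.

\end{thebibliography}

\end{document}
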